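\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ut}{{\underline t}}

\begin{document}
\title[Uniform in time approximation of degenerate SDEs]{Uniform in time weak approximation of degenerate SDEs: mixing suffices for cubature, and a sharp threshold for the Euler method}
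\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weak error, uniformly in time, of numerical schemes for stochastic differential equations (SDEs) with smooth, Lipschitz, dissipative coefficients and arbitrarily degenerate noise. We show that exponential mixing alone implies exponential decay of the derivatives of the semigroup along the noise vector fields and all commutators. No ellipticity, H\"ormander, finite generation (UFG) or coercivity condition is used. It follows that the Wong--Zakai, Ninomiya--Victoir and cubature schemes keep their full order, uniformly in time, for every exponentially mixing equation. By contrast, no explicit Runge--Kutta or Taylor scheme has a positive order on this class.

For the Euler method we identify the quantity that governs the order. It is the critical moment $s_*$ of the Jacobian of the flow, taken modulo the directions reached by the noise. Under a controllability condition, the method has order one if $s_*>2$ and every order below $s_*/2$ otherwise. This is sharp, even for the invariant measure of an analytic equation in the plane. For UFG or analytic coefficients, $s_*$ also gives a necessary and sufficient condition for exponential decay of the derivatives in all directions.

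\smallskip\noindent
{\sc AMS Classification (MSC 2020).} 65C30, 60H35, 60H07, 47D07, 37H15.
\end{abstract}
\maketitle

\section{Introduction}

Let $V_0,\dots,V_d$ be smooth vector fields on $\R^N$, and let $X_t=X_t^x$ solve the Stratonovich equation
\begin{equation}\label{SDE}
dX_t=V_0(X_t)\,dt+\sqrt2\sum_{i=1}^dV_i(X_t)\circ dB^i_t,\qquad X_0=x.
\end{equation}
Its semigroup is $\cP_t\varphi(x)=\E\varphi(X_t^x)$. A numerical scheme $Y$ with step $\delta$ has \emph{weak order $\gamma$ uniformly in time} if, for smooth $\varphi$,
\begin{equation}\label{UiT}
\sup_{n\ge0}|\E\varphi(X_{n\delta})-\E\varphi(Y_{n\delta})|\le K\delta^\gamma .
\end{equation}
Crisan, Dobson and Ottobre \cite{CDO} proved \eqref{UiT} with $\gamma=1$ for the Euler scheme of an elliptic equation. They assumed moment bounds for the scheme and the decay estimate
\begin{equation}\label{SES}
\sum_{k=1}^4|\nabla^k\cP_t\varphi(x)|\le u(x)e^{-\lambda t}\|\varphi\|_{C^4_b},
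\end{equation}
and they left degenerate noise for future work.

Estimates like \eqref{SES}, now called \emph{strong exponential stability}, have become a central hypothesis in the subject; see \cite{ACO} and the general framework in \cite{SS}. The regularity needed for long time error analysis is known for elliptic and hypoelliptic equations \cite{TT,Tal,MST}, and under coercivity conditions \cite{CO,CDO,ACO}. For stochastic PDEs, Cai and Liu \cite{CL} recently obtained order one when the noise is invertible on the low modes and the other modes are damped. Wasserstein contraction has also been used, at the price of a small order \cite{GM}. Two questions remain. If an equation mixes exponentially fast but \eqref{SES} fails, can it still be simulated at full order for all times? And which equations satisfy \eqref{SES}?

We address both questions for Lipschitz, dissipative coefficients (Hypothesis \ref{hyp}), with no non-degeneracy assumption. The answer to the first depends on the scheme.

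\smallskip
{\bf i)} \emph{Mixing suffices for schemes built from flows.} Suppose that $\cP_t\varphi$ converges exponentially fast. Then $Z_1\cdots Z_k\cP_t\varphi$ decays exponentially fast whenever each $Z_j$ is one of $V_1,\dots,V_d$ or an iterated commutator of $V_0,\dots,V_d$ (Theorem \ref{thm:bracket}). In \cite{CO,CDO} such estimates are derived from ``obtuse angle'' conditions, together with the UFG condition or commutation relations. For mixing equations none of these is needed. Consequently every cubature scheme of order $p$ satisfies \eqref{UiT} with $\gamma=p$ (Theorem \ref{thm:cub}).

\smallskip
{\bf ii)} \emph{Mixing does not suffice for any explicit Runge--Kutta or Taylor scheme.} Given such a scheme and $\gamma>0$, there is an exponentially mixing equation in $\R^3$ for which \eqref{UiT} fails (Theorem \ref{thm:barrier}).

\smallskip
{\bf iii)} \emph{The Euler method has a sharp threshold.} Let $\rho_t$ be the norm of the Jacobian $\nabla X_t$ modulo the range of the Malliavin matrix. Let $s_*$ be the supremum of those $s$ for which $\E\rho_t^s$ decays exponentially. Under a controllability condition, the error for $C^s$ test functions is $O(\delta^{s/2})$, uniformly in time, when $s\le2$ and $s<s_*$. For UFG or analytic equations whose leaves are curved, this bound fails for all $s>s_*$, provided $s_*>0$ (Theorem \ref{thm:euler}). In Example \ref{ex:euler} the stationary bias on one fixed smooth function is at least $c\,\delta^{s_*/2}$, and $s_*$ can be any number in $(0,2)$.

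\smallskip
{\bf iv)} \emph{Strong exponential stability can be characterised.} For UFG or analytic equations, \eqref{SES} holds with a locally bounded $u$ if and only if $s_*>4$ and the controllability condition holds (Theorem \ref{thm:SES}). Sufficiency needs neither UFG nor analyticity.

\smallskip
The mechanism is geometric. A degenerate diffusion is confined to a submanifold, its leaf. Along the leaf, the noise converts decay of $\cP_t\varphi$ into decay of derivatives. Across it, a displacement of size $\eps$ may grow to size one with probability about $\eps^{s_*}$. Cubature schemes never leave the leaf, while the Euler scheme leaves it by $\sqrt\delta$.

Several ideas in the proofs come from earlier work. Cubature is due to Kusuoka \cite{Kus} and Lyons and Victoir \cite{LV}. Its finite time analysis rests on the bounds of Kusuoka and Stroock \cite{KS}, and we replace those bounds by a nilpotent lifting in the manner of \cite{RS}. The use of $\partial_t-V_0$ in place of $V_0$ is familiar in the UFG literature \cite{CCDO}. Using the noise to remove part of the Jacobian goes back to Krylov's quasiderivatives \cite{Kry}. We use the regularised control of Hairer and Mattingly \cite{HM}, who derived Wasserstein spectral gaps from it \cite{HM2}. For quasi-compactness of contracting random maps see \cite{BM}. Moment Lyapunov exponents and their zeros are classical \cite{Arn,BS}, and the amplification in our counterexamples is known in physics as bubbling \cite{ABS}.

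Section \ref{sec:not} fixes notation and defines $s_*$. Section \ref{sec:num} states the numerical results and deduces the error bounds from the derivative estimates. These are proved in Section \ref{sec:bracket} for commutator directions and in Section \ref{sec:all} for all directions. Section \ref{sec:ex} contains the examples and the proof of ii). Appendix \ref{app:leaves} deals with leaves, and Appendix \ref{app:aux} proves a finite time estimate.

\section{Notation and Preliminaries}\label{sec:not}

We identify vector fields with first order operators and write $\jb x=(1+|x|^2)^{1/2}$. The following is assumed throughout.

\begin{hypothesis}\label{hyp}
The fields $V_0,\dots,V_d$ are smooth, and all their derivatives of order at least one are bounded. The fields $V_1,\dots,V_d$ are bounded, and $x\cdot V_0(x)\le-a|x|^2+C$ for some $a>0$.
\end{hypothesis}

The generator is $\mathcal L=V_0+\sum_{i\ge1}V_i^2$. The It\^o coefficients are $b=V_0+\sum_{i\ge1}(\nabla V_i)V_i$ and $\sigma_i=\sqrt2V_i$. We set $J_t=\nabla_xX_t^x$ and $J_{r,t}=J_tJ_r^{-1}$.

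For $s\ge0$, let $|f|_{s,x}$ be the $C^s$ norm of $f$ on the unit ball around $x$; it is a H\"older norm when $s$ is not an integer. Its top order part is $[f]_{s,x}$, and $[f]_s$ is the same seminorm on $\R^N$. The space $C^s_m$ has norm
\[
\|f\|_{s,m}=\sup_x\jb x^{-m}|f|_{s,x},
\]
and $C^s_b$ is the case $m=0$. Constants $C,c$ and exponents $q$ may change from line to line. Unless indicated, they do not depend on time, on $\delta$, on $x$ or on the test function.

Since $\mathcal L\jb x^q\le-\frac{aq}2\jb x^q+C_q$, we have
\begin{equation}\label{mom}
\E\jb{X_t^x}^q\le e^{-aqt/2}\jb x^q+C_q .
\end{equation}
Hence invariant probability measures exist and have all moments. Every moment of $J_t^{-1}$ and of $\nabla^jX^x_t$, $j\ge1$, grows at most exponentially in $t$, uniformly in $x$ \cite{Kun}. The chain rule and the Cauchy--Schwarz inequality then give
\begin{equation}\label{crude}
|\cP_tf|_{s,x}\le Ce^{c_st}\big(e^{-amt/2}\jb x^m+1\big)\|f\|_{s,m},
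\end{equation}
where $c_s\ge0$ does not depend on $m$.

Let $\cB$ consist of $V_1,\dots,V_d$ and all iterated commutators of $V_0,\dots,V_d$, and put
\[
\cD(x)=\operatorname{span}\{Z(x):Z\in\cB\}.
\]
The \emph{degree} of a word or a commutator is its number of letters, with the letter $0$ counted twice.

The Malliavin matrix of $X_t$ is
\[
\cM_t=\sum_i\int_0^t\big(J_{r,t}\sigma_i(X_r)\big)\big(J_{r,t}\sigma_i(X_r)\big)^Tdr .
\]
Its range is $H_t=\operatorname{span}\{J_{r,t}V_i(X_r):r\le t,\ i\ge1\}$. Let $\Pi_t$ be the orthogonal projection onto $H_t^\perp$. Bismut's argument for H\"ormander's theorem \cite[\S2.3]{Nua} shows that $J_t\cD(x)\subset H_t$ almost surely. Applying it from each rational time and using continuity, we get, almost surely,
\begin{equation}\label{bismut}
J_{r,t}\cD(X_r)\subset H_t\qquad(0\le r\le t,\ t>0).
\end{equation}

\begin{definition}
Put $\rho_t(x)=\|\Pi_tJ_t\|$. For $s>0$ let
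\[
\Lambda(s)=\sup_{R>0}\ \limsup_{n\to\infty}\frac1n\log\sup_{|x|\le R}\E\rho_n(x)^s\in[-\infty,\infty).
\]
The \emph{critical moment} is $s_*=\sup\{s:\Lambda(s)<0\}$, with $\sup\emptyset=0$.
\end{definition}

By H\"older's inequality, $\Lambda$ is convex and $\Lambda(s)/s$ is nondecreasing. So $\Lambda(s)<0$ exactly when $s<s_*$. If $s_*>0$, then $\Lambda(s)>0$ for all $s>s_*$. Let $H_{r,t}$ and $\rho_{r,t}$ be the corresponding objects on the time interval $[r,t]$. From $H_t=J_{r,t}H_r+H_{r,t}$ we obtain
\begin{equation}\label{submult}
\rho_t\le\rho_r\,\rho_{r,t},\qquad\rho_{r,t}\le\|J_{r,t}\|.
\end{equation}

The next three conditions are assumed only where they are named.
\begin{itemize}
\item[(M)] \emph{Exponential mixing.} There are a probability measure $\pi$, integers $k_0,m$ and $\lambda>0$ such that
\[
|\cP_t\varphi(x)-\pi(\varphi)|\le C\jb x^me^{-\lambda t}\|\varphi\|_{C_b^{k_0}}\qquad(\varphi\in C_b^\infty).
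\]
\item[(C)] \emph{Controllability.} For all $x,y$ there is a point $z$ with the following property. For each neighbourhood $O$ of $z$ there is $t>0$ with $\PP(X_t^x\in O)>0$ and $\PP(X_t^y\in O)>0$.
\item[(I)] \emph{Integrability.} The flows of $V_0,\dots,V_d$ preserve the distribution $\cD$.
\end{itemize}
By the support theorem, (C) is a property of the control system associated with \eqref{SDE}. Condition (I) holds under the UFG condition, for analytic fields, and when $\cD$ has constant rank \cite{Sus,CCDO}.

\section{Uniform in time convergence of numerical schemes}\label{sec:num}

\begin{definition}
Let $\omega=(\omega^0,\dots,\omega^d)$ be a random Lipschitz path on $[0,1]$, started at $0$, whose Lipschitz constant has all exponential moments. Suppose that $\omega^0$ is nondecreasing with $\omega^0(1)=1$. Suppose also that the iterated integrals of $\omega$ of degree at most $2p+1$ have the same means as the Stratonovich iterated integrals of $(t,\sqrt2B_t)$. The associated \emph{cubature scheme of order $p$} moves from $x$ to $y(1)$, where
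\begin{equation}\label{cubstep}
dy=\delta V_0(y)\,d\omega^0+\sqrt\delta\sum_{i\ge1}V_i(y)\,d\omega^i,\qquad y(0)=x.
\end{equation}
Each step uses an independent copy of $\omega$.
\end{definition}

Examples are the Wong--Zakai scheme ($p=1$), the Ninomiya--Victoir splitting \cite{NV} ($p=2$), and the formulas of \cite{LV}.

\begin{theorem}\label{thm:cub}
Assume {\rm(M)}, and let $Y$ be a cubature scheme of order $p$. Put $k=\max(k_0,2p+4)$. For small $\delta$, all $x$ and all $\varphi\in C_b^\infty$,
\[
\sup_{n\ge0}|\E\varphi(X_{n\delta}^x)-\E\varphi(Y_{n\delta}^x)|\le C\jb x^q\,\delta^p\,\|\varphi\|_{C^k_b}.
\]
Suppose that $\omega$ consists of a bounded number of linear pieces. Then the bound persists when each piece of \eqref{cubstep} is integrated by one explicit Runge--Kutta step, provided its order exceeds a threshold depending on $p$ and on the equation.
\end{theorem}

The dependence of this threshold on the equation cannot be removed. To state this precisely, write $V_\alpha=V_{\alpha_1}\cdots V_{\alpha_k}$ for a word $\alpha$.

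\begin{definition}
An \emph{explicit Runge--Kutta--Taylor scheme} moves from $x=y_0$ to $Y_\delta=y_L$, where
\[
y_j=x+\sum_{l<j}\sum_\alpha\delta^{\deg\alpha/2}\,c_{jl\alpha}\,(V_\alpha\id)(y_l),\qquad1\le j\le L .
\]
Here $\alpha$ runs over a finite set of nonempty words. The random variables $c_{jl\alpha}$ have all moments and are redrawn independently at each step. Their joint law depends neither on $\delta$ nor on the vector fields. We require consistency: for polynomial fields, $\E Y_\delta=x+\delta b(x)+o(\delta)$ and $\operatorname{Cov}Y_\delta=\delta\sum_i\sigma_i\sigma_i^T(x)+o(\delta)$.
\end{definition}

This class contains the Euler and Milstein schemes, the It\^o--Taylor schemes of every order, and the usual explicit stochastic Runge--Kutta methods.

\begin{theorem}\label{thm:barrier}
Let $Y$ be an explicit Runge--Kutta--Taylor scheme with $d\ge1$, and let $\gamma>0$. There are an equation on $\R^3$ satisfying Hypothesis \ref{hyp} and {\rm(M)}, a point $x$ and $\varphi\in C_c^\infty$ such that, for all small $\delta$,
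\[
\sup_{n\ge0}|\E\varphi(X^x_{n\delta})-\E\varphi(Y^x_{n\delta})|\ge\delta^\gamma .
\]
\end{theorem}

For the Euler scheme we can say how much is lost. With $\ut=\delta\lfloor t/\delta\rfloor$, it is given by $dY_t=b(Y_\ut)\,dt+\sum_i\sigma_i(Y_\ut)\,dB^i_t$.

\begin{theorem}\label{thm:euler}
Let $Y$ be the Euler scheme.

{\rm(a)} Assume {\rm(C)}. If $0<s\le2$ and $s<s_*$, then for every $m$ and all small $\delta$,
\begin{equation}\label{eulerbound}
\sup_{t\ge0}|\E f(X_t^x)-\E f(Y_t^x)|\le C\jb x^q\,\delta^{s/2}\,\|f\|_{s,m}.
\end{equation}

{\rm(b)} Assume {\rm(I)} and $s_*>0$. Suppose that at every $x$,
\begin{equation}\label{curved}
\cD(x)+\operatorname{span}\{(\nabla V_i)V_j(x):1\le i,j\le d\}=\R^N .
\end{equation}
If $s>s_*$, then \eqref{eulerbound} fails. This is so even for $m=0$ and $f\in C_c^\infty$, and with any locally bounded function in place of $C\jb x^q$.
\end{theorem}

\begin{note}
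We comment on the scope of these statements.
\begin{itemize}
\item Under (C), order one holds as soon as $\Lambda(2)<0$. This is mean square contraction in those directions which the noise does not reach.
\item Condition \eqref{curved} says that the leaves curve in every normal direction. It makes the leading Euler error transverse to them.
\item Part (b) concerns the class $C^s$. For a particular smooth function the error may be smaller, but Example \ref{ex:euler} shows that it need not be. We do not decide the endpoint $s=s_*$.
\item The constants are not explicit, and superlinear coefficients are not covered.
\end{itemize}
\end{note}

Theorem \ref{thm:euler}(b) is proved in Section \ref{sec:all}, and Theorem \ref{thm:barrier} in Section \ref{sec:ex}. The upper bounds use two lemmas.

\begin{lemma}\label{lem:mom}
Suppose that one step of a scheme has the form $Y_\delta=x+\delta V_0(x)+\sqrt\delta\,\xi+\eta$, where, for every $j$,
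\[
\E\xi=0,\qquad\|\xi\|_{L^j}\le C_j,\qquad\|\eta\|_{L^j}\le C_j(\delta+\delta^{3/2}\jb x).
\]
For every $q\ge2$ and all small $\delta$, $\sup_n\E\jb{Y_{n\delta}^x}^q\le C\jb x^q$. Every invariant probability measure $\pi_\delta$ of the scheme satisfies $\pi_\delta(\jb\cdot^q)\le C$.
\end{lemma}

\begin{proof}
Taylor's formula to second order gives
\[
\E\jb{Y_\delta}^q\le(1-qa\delta+C\delta^{3/2})\jb x^q+C\delta\jb x^{q-1}\le(1-a\delta)\jb x^q+C\delta .
\]
Both claims follow by iteration.
\end{proof}

The lemma applies to the Euler scheme, with $\eta=\delta(b-V_0)$. It also applies to the schemes of Theorem \ref{thm:cub}, with $\xi=\sum_{i\ge1}\omega^i(1)V_i(x)$. Indeed, the path \eqref{cubstep} and the Runge--Kutta stages stay within $C_j(\sqrt\delta+\delta\jb x)$ of $x$ in every $L^j$, and the fields are Lipschitz.

\begin{lemma}\label{lem:finite}
Let $0<s\le2$. For $T\le2$ and $\delta\le1$, the Euler scheme satisfies
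\[
|\E f(X_T^x)-\E f(Y_T^x)|\le C\jb x^q\delta^{s/2}\|f\|_{s,m}.
\]
\end{lemma}

The proof is in Appendix \ref{app:aux}.

\begin{proof}[Proof of Theorem \ref{thm:cub}]
Let $\|\varphi\|_{C_b^k}=1$, and let $Q$ be the transition operator of the scheme. Fix $t\ge0$ and put $v(r,x)=\cP_{t+\delta-r}\varphi(x)$ for $0\le r\le\delta$. Set $\hat V_0=\partial_r+V_0$ and $\hat{\mathcal L}=\hat V_0+\sum_{i\ge1}V_i^2$, so that $\hat{\mathcal L}v=0$. For $Z_1,\dots,Z_l\in\cB$ and $l\ge0$,
\[
\hat V_0Z_1\cdots Z_lv=\sum_jZ_1\cdots[V_0,Z_j]\cdots Z_lv-\sum_{i\ge1}Z_1\cdots Z_lV_i^2v .
\]
By induction, a word of degree $D\ge1$ in $\hat V_0,V_1,\dots,V_d$, applied to $v$, is a linear combination of terms $Z_1\cdots Z_lv$ with $1\le l\le D$ and $Z_j\in\cB$. For $D\le2p+3$, Theorem \ref{thm:bracket} bounds it by $C\jb x^qe^{-\lambda t/2}$.

We have $Q\cP_t\varphi(x)=\E v(\delta,y(1))$. Expand $v$ in iterated integrals along the path $(\delta\omega^0,y)$, up to degree $2p+1$. By the moment conditions on $\omega$, the expansion has mean
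\[
\sum_{j\le p}\frac{\delta^j}{j!}\hat{\mathcal L}^jv(0,x)=v(0,x)=\cP_{t+\delta}\varphi(x).
\]
The remainder involves only words of degree $2p+2$ or $2p+3$, evaluated along the path. Therefore
\begin{equation}\label{local}
|(Q-\cP_\delta)\cP_t\varphi(x)|\le C\jb x^q\delta^{p+1}e^{-\lambda t/2}.
\end{equation}
Insert this in
\[
Q^n\varphi-\cP_{n\delta}\varphi=\sum_{j<n}Q^{n-1-j}(Q-\cP_\delta)\cP_{j\delta}\varphi
\]
and use Lemma \ref{lem:mom}. This proves the first claim.

A Runge--Kutta method of order $2l$ produces $\tilde y$ with $\E|\tilde y-y(1)|\le C\jb x^q\delta^l$. Put $\theta=\lambda/(2\lambda+2c_1)$. By \eqref{crude} and (M),
\[
|\E\cP_t\varphi(\tilde y)-\E\cP_t\varphi(y(1))|\le C\jb x^q\min(\delta^le^{c_1t},e^{-\lambda t})\le C\jb x^q\delta^{l\theta}e^{-\lambda t/2}.
\]
So \eqref{local} still holds if $l\theta\ge p+1$, and the same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euler}(a)]
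We may increase $m$ so that Theorem \ref{thm:SES}(a) applies, and we may assume $\pi(f)=0$. Put $Q_rf(x)=\E f(Y^x_r)$ and $T=\delta\lceil1/\delta\rceil\in[1,2]$. For $t=nT+r$ with $0\le r<T$,
\[
Q_tf-\cP_tf=Q_T^n(Q_r-\cP_r)f+\sum_{j<n}Q_T^{n-1-j}(Q_T-\cP_T)\cP_{jT+r}f .
\]
Theorem \ref{thm:SES}(a) gives $\|\cP_{jT+r}f\|_{s,m}\le Ce^{-\lambda j}\|f\|_{s,m}$. Apply Lemmas \ref{lem:finite} and \ref{lem:mom} to each term, and sum over $j$.
\end{proof}

\begin{corollary}\label{cor:inv}
For small $\delta$, the schemes in Theorems \ref{thm:cub} and \ref{thm:euler}{\rm(a)} have invariant probability measures. Each such measure $\pi_\delta$ satisfies, respectively,
\[
|\pi_\delta(\varphi)-\pi(\varphi)|\le C\delta^p\|\varphi\|_{C^k_b}\qquad\text{and}\qquad|\pi_\delta(f)-\pi(f)|\le C\delta^{s/2}\|f\|_{s,m}.
\]
\end{corollary}

\begin{proof}
Existence follows from Lemma \ref{lem:mom} and the Feller property. Integrate the error bounds against $\pi_\delta(dx)$ and let time tend to infinity.
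\end{proof}

\section{Derivative estimates along commutators}\label{sec:bracket}

\begin{theorem}\label{thm:bracket}
Assume {\rm(M)}. Let $k\ge1$, $Z_1,\dots,Z_k\in\cB$ and $\lambda'<\lambda$. For all $t\ge0$ and $\varphi\in C_b^\infty$,
\[
|Z_1\cdots Z_k\cP_t\varphi(x)|\le C\jb x^qe^{-\lambda't}\|\varphi\|_{C_b^{\max(k_0,k+1)}} .
\]
\end{theorem}

The proof rests on a smoothing estimate with a remainder. The remainder is small to any order in time, yet it involves a \emph{fixed} number of derivatives.

\begin{prop}\label{prop:smooth}
Let $Z_1,\dots,Z_k\in\cB$ have total degree $w$. For all integers $m\ge0$ and $n\ge1$ there are $C,q$ such that, for $0<\tau\le1$,
\[
|Z_1\cdots Z_k\cP_\tau f(x)|\le C\jb x^q\big(\tau^{-w/2}\|f\|_{0,m}+\tau^n\|f\|_{k+1,m}\big).
\]
\end{prop}

\begin{proof}
\emph{Step 1: a nilpotent model.} Let $\mathbb A$ be the free associative algebra on $e_0,\dots,e_d$, graded by degree. Let $\Gamma$ be the homomorphism into differential operators with $\Gamma(e_i)=V_i$. Write $Z_j=\Gamma(z_j)$, where $z_j$ is the corresponding commutator of the $e_i$.

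Put $\ell=2n+w$, and let $\mathbb A_\ell$ be the quotient of $\mathbb A$ by the terms of degree greater than $\ell$. We identify it with the span of the words of degree at most $\ell$. Define a linear map $F_x:\mathbb A_\ell\to\R^N$ by $F_x(g)=(\Gamma(g)\id)(x)$. Let $S_t\in\mathbb A_\ell$ solve
\[
dS=Se_0\,dt+\sqrt2\sum_{i\ge1}Se_i\circ dB^i,\qquad S_0=1 .
\]

By the stochastic Taylor formula \cite[Ch.~5]{KP}, $X^x_\tau-F_x(S_\tau)$ is a finite sum of iterated It\^o integrals of degree greater than $\ell$. The integrands are smooth functions of $X^x$ with polynomially bounded derivatives. Differentiating under the integrals, we see that this difference and each of its $x$-derivatives is $O(\jb x^q\tau^{(\ell+1)/2})$ in every $L^j$.

For $I\subset\{1,\dots,k\}$, let $Z_I$ and $z_I$ be the products taken in increasing order. Then $Z_IF_x(g)=(\Gamma(z_Ig)\id)(x)$, with the product taken in $\mathbb A$. Taking the product $z_IS_\tau$ in $\mathbb A_\ell$ instead discards only components of $S_\tau$ of degree greater than $2n$. Hence, for every $I$ including $I=\emptyset$,
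\begin{equation}\label{jets}
\|Z_IX^x_\tau-F_x(z_IS_\tau)\|_{L^j}\le C_j\jb x^q\tau^n .
\end{equation}
All products are taken in $\mathbb A_\ell$ from now on. The chain rule gives
\[
Z_1\cdots Z_k[f(X_\tau^x)]=\sum_{\{I_1,\dots,I_l\}}\nabla^lf(X^x_\tau)(Z_{I_1}X^x_\tau,\dots,Z_{I_l}X^x_\tau),
\]
where the sum is over partitions of $\{1,\dots,k\}$. Put $g_\eps=e^{\eps_1z_1}\cdots e^{\eps_kz_k}$ and $\partial_\eps=\partial_{\eps_1}\cdots\partial_{\eps_k}|_{\eps=0}$. Since $F_x$ is linear, $\partial_\eps f(F_x(g_\eps S_\tau))$ is the same sum with each $Z_IX^x_\tau$ replaced by $F_x(z_IS_\tau)$. So \eqref{jets} and H\"older's inequality give
\begin{equation}\label{compare}
\big|Z_1\cdots Z_k\cP_\tau f(x)-\partial_\eps\E f(F_x(g_\eps S_\tau))\big|\le C\jb x^q\tau^n\|f\|_{k+1,m}.
\end{equation}

\emph{Step 2: smoothing in the model.} Let $\Delta$ be the automorphism of $\mathbb A_\ell$ that multiplies terms of degree $j$ by $\tau^{j/2}$. Put $\Psi=f\circ F_x\circ\Delta$. Since $S_\tau$ has the law of $\Delta S_1$,
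\begin{equation}\label{scale}
\partial_\eps\E f(F_x(g_\eps S_\tau))=\tau^{-w/2}\,\partial_\eps\E\Psi(g_\eps S_1).
\end{equation}
Also $|\Psi(g)|\le C\jb x^q\jb g^m\|f\|_{0,m}$.

Let $G\subset\mathbb A_\ell$ be the nilpotent Lie group whose Lie algebra is generated by $e_0,\dots,e_d$. Let $\tilde V_i(g)=ge_i$ be the left invariant fields, and let $\theta(g)$ be the coefficient of $e_0$ in $g$. Then $\tilde V_0\theta=1$, $\tilde V_i\theta=0$ for $i\ge1$, and $\theta(g_\eps)=0$. By Kolmogorov's equation, the function
\[
h(g)=\E\Psi(gS_{1-\theta(g)})
\]
satisfies $(\tilde V_0+\sum_{i\ge1}\tilde V_i^2)h=0$ on $\{\theta<1\}\subset G$.

This operator is hypoelliptic by H\"ormander's theorem \cite{Hor}, and it does not depend on $f$, $x$ or $\tau$. Fix a relatively compact open neighbourhood $O$ of $1$ in $\{\theta<1\}$. By the closed graph theorem, each derivative at $1$ of a bounded continuous solution on $O$ is at most a constant times its supremum norm. Therefore
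\[
|\partial_\eps\E\Psi(g_\eps S_1)|=|\partial_\eps h(g_\eps)|\le C\sup_O|h|\le C\jb x^q\|f\|_{0,m}.
\]
Combine this with \eqref{compare} and \eqref{scale}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bracket}]
Normalise the norm of $\varphi$ to one. For $t\le1$, use \eqref{crude}. For $t\ge1$, put $\kappa=2(\lambda-\lambda')/w$ and $\tau=e^{-\kappa t}$, and apply Proposition \ref{prop:smooth} to $f=\cP_{t-\tau}\varphi-\pi(\varphi)$. By (M) and \eqref{crude},
\[
\|f\|_{0,m}\le Ce^{-\lambda t},\qquad\|f\|_{k+1,m}\le Ce^{c_{k+1}t}.
\]
Since $c_{k+1}$ does not depend on $n$, we can choose $n$ with $n\kappa\ge c_{k+1}+\lambda$. Both terms in the proposition are then at most $C\jb x^qe^{-\lambda't}$.
\end{proof}

\section{A pathwise criterion for derivative estimates in all directions}\label{sec:all}

\begin{theorem}\label{thm:SES}
Let $s>0$.

{\rm(a)} Assume {\rm(C)} and $s<s_*$. There is a unique invariant probability measure $\pi$. For every large $m$ there is $\lambda>0$ such that
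\[
\|\cP_tf-\pi(f)\|_{s,m}\le Ce^{-\lambda t}\|f\|_{s,m}.
\]
In particular {\rm(M)} holds.

{\rm(b)} Assume {\rm(I)}. Suppose that, for some $\lambda>0$ and some locally bounded $u$,
\[
|\cP_tf-\cP_tf(x)|_{s,x}\le u(x)e^{-\lambda t}\|f\|_{C^s_b}\qquad(f\in C_c^\infty).
\]
Then {\rm(C)} holds and $s<s_*$.
\end{theorem}

The case $s=4$ is the characterisation of \eqref{SES} announced in the Introduction. For part (a) we bound the essential spectral radius of $\cP_1$ in terms of
\[
A_t=\sup_x\jb x^{-m}\,\E\big[\rho_t(x)^s\jb{X_t^x}^m\big].
\]

\begin{lemma}\label{lem:LY}
Let $m>0$ and $j=\lceil s\rceil-1$. There is $C_0$, independent of $t>0$, such that
\[
\|\cP_tf\|_{s,m}\le C_0\big(A_t+e^{(c_s-am/2)t}\big)\|f\|_{s,m}+C_t\|f\|_{j,m+1}.
\]
\end{lemma}

\begin{proof}
Fix $t$ and put $\eta=e^{(c_s-am/2)t}$. By \eqref{crude}, there is $R=R(t)$ such that $|\cP_tf|_{s,x}\le C_0\eta\jb x^m\|f\|_{s,m}$ for $|x|\ge R$. For $|x|\le R$ we have $|\cP_tf|_{j,x}\le C_t\|f\|_{j,m+1}$. It remains to bound $[\cP_tf]_{s,x}$ for $|x|\le R$.

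For $\beta>0$ and $v\in\R^N$, set
\begin{gather*}
R_\beta=\beta(\beta+\cM_t)^{-1}J_t,\qquad\ell=(\|R_\beta\|_{HS}^2+\beta)^{1/2},\\
h_v^i(r)=J_{r,t}\sigma_i(X_r)\cdot(\beta+\cM_t)^{-1}J_tv .
\end{gather*}
With $D$ the Malliavin derivative, $J_tv=R_\beta v+D_{h_v}X_t$. As $\beta\downarrow0$, $\ell$ decreases to $\|\Pi_tJ_t\|_{HS}\le\sqrt N\rho_t$. For each $\beta$, the function $x\mapsto\E[\ell^s\jb{X_t}^m]$ is continuous. By monotonicity and compactness, we can fix $\beta$ so that
\begin{equation}\label{dini}
\E[\ell^s\jb{X_t^x}^m]\le(N^{s/2}A_t+\eta)\jb x^m\qquad(|x|\le R+1).
\end{equation}

Call a random field \emph{regular} if it is smooth in $x$ and all its $x$-derivatives lie in $\mathbb D^\infty$, with norms locally bounded in $x$. The fields $X_t,R_\beta,h_v,\ell$ and $1/\ell$ are regular. For regular $G$, integration by parts \cite[\S1.3]{Nua} gives
\begin{equation}\label{ibp}
\partial_v\E[Gg(X_t)]=\E[G\,\nabla g(X_t)\cdot R_\beta v]+\E[G'g(X_t)].
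\end{equation}
Here $G'=\partial_vG+D^*(Gh_v)$ is regular, and $D^*$ is the Skorokhod integral. Put $k=\lfloor s\rfloor$ and iterate. For unit vectors $v_1,\dots,v_k$,
\begin{equation}\label{iter}
\partial_{v_1}\cdots\partial_{v_k}\cP_tf=\E[\nabla^kf(X_t)(R_\beta v_1,\dots,R_\beta v_k)]+\sum_{|\gamma|<k}\E[G_\gamma\partial^\gamma f(X_t)],
\end{equation}
with regular $G_\gamma$. If $s=k$, the lemma follows from \eqref{dini}.

Let $s=k+\alpha$ with $0<\alpha<1$, so that $j=k$. The gradient of the last sum in \eqref{iter} is bounded by $C_t\|f\|_{k,m+1}$. The first term is a sum of $N^k$ functions $F(x)=\E[Gg(X_t)]$, where $|G|\le\ell^k$ and $g$ is a $k$-th derivative of $f$.

To compare values of $F$ at distance $\tau$, we mollify $g$ at the random scale $\tau\ell$. With $\phi$ a standard mollifier, put
\[
\Phi(\ell,y)=\int g(y-\tau\ell z)\phi(z)\,dz,\qquad F_\tau(x)=\E[G\,\Phi(\ell,X_t)].
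\]
Then
\begin{align*}
|\Phi-g|+\tau\ell|\nabla_y\Phi|&\le C(\tau\ell)^\alpha\jb y^m(1+\tau\ell)^m\|f\|_{s,m},\\
|\Phi|+\ell|\partial_\ell\Phi|&\le C\jb y^{m+1}(1+\tau\ell)^{m+1}\|f\|_{k,m+1}.
\end{align*}
Formula \eqref{ibp} holds for $F_\tau$ with the additional term $\E[G(\partial_v\ell-D_{h_v}\ell)\partial_\ell\Phi]$. Hence
\[
|F-F_\tau|+\tau|\nabla F_\tau|\le C\tau^\alpha\,\E[\ell^s\jb{X_t}^m(1+\tau\ell)^m]\,\|f\|_{s,m}+C_t\tau\|f\|_{k,m+1}.
\]
For $\tau\le\tau_0(t)$, the factor $(1+\tau\ell)^m$ changes the expectation by at most $\eta$. Then \eqref{dini} gives the required bound on the H\"older quotients of $F$ at distance $\tau$. At larger distances these quotients are at most $2\tau_0^{-\alpha}\sup|F|\le C_t\|f\|_{k,m+1}$.
\end{proof}

\begin{lemma}\label{lem:A}
For $m>0$ we have $\limsup_nA_n^{1/n}\le\max(e^{\Lambda(s)},\theta)$, where $\theta=Ce^{-am/2}$ and $C$ does not depend on $m$.
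\end{lemma}

\begin{proof}
By \eqref{mom} and the Cauchy--Schwarz inequality, $\E[\|J_1\|^s\jb{X^x_1}^m]\le\theta\jb x^m$ outside some ball $K$. On $K$ this expectation is bounded. Put $a_0=1$ and $a_n=\sup_K\E\rho_n^s$. Split according to the first index $i$ and the last index $l$ in $\{0,\dots,n-1\}$ at which $X$ lies in $K$. By \eqref{submult}, $\rho_n\le\|J_i\|\,\rho_{i,l}\,\|J_{l,n}\|$. The Markov property gives
\[
A_n\le\theta^n+C_m\sum_{0\le i\le l<n}\theta^{\,i}\,a_{l-i}\,\theta^{\,n-1-l},
\]
where the first term accounts for paths with no such index. Finally, $\limsup a_n^{1/n}\le e^{\Lambda(s)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SES}(a)]
We use Hennion's theorem \cite{Hen}. Let $T$ be a bounded operator on a Banach space whose unit ball is precompact for a weaker norm $|\cdot|$. If $\|T^nf\|\le r_n\|f\|+C_n|f|$ for all $n$, then the essential spectral radius of $T$ is at most $\liminf r_n^{1/n}$.

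The embedding $C^s_m\subset C^j_{m+1}$ is compact. By Lemmas \ref{lem:LY} and \ref{lem:A}, for large $m$ the operator $\cP_1$ has essential spectral radius less than one on the complex space $C^s_m$. So the spectral subspace $E$ for $\{|\zeta|\ge1\}$ is finite dimensional. On $E$ the semigroup is continuous, and it is bounded by \eqref{mom}. Thus $E$ is spanned by functions with $\cP_tf=e^{i\omega t}f$, $\omega\in\R$. We claim that they are constant.

Such an $f$ is bounded, by $|f|\le\cP_t|f|$ and \eqref{mom}. By \eqref{mom} again, some closed ball $K$ satisfies $\liminf_t\PP(X_t^x\in K)\ge1/2$ for all $x$. If $g$ is real, bounded and continuous with $g\le\cP_tg$ for all $t$, then $\sup g\le\frac12\max_Kg+\frac12\sup g$. So $g$ attains its supremum.

If $\omega=0$, we may take $f$ real. It attains its maximum at some $x$ and its minimum at some $y$. Then $f(X_t^x)=f(x)$ and $f(X_t^y)=f(y)$ almost surely. Condition (C) and continuity force $f(x)=f(y)$.

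If $\omega\ne0$, let $|f|$ be maximal at $x$. Then $f(X_t^x)=e^{i\omega t}f(x)$ almost surely, so $f(y)=-f(x)$ for some $y$. Likewise $f(X_t^y)=-e^{i\omega t}f(x)$ almost surely. Now (C) forces $f=0$.

Hence $E$ consists of the constants, and $\cP_nf$ converges to a constant exponentially fast in $C^s_m$. Integration shows that this constant is $\pi(f)$ for every invariant $\pi$, so $\pi$ is unique. Estimate \eqref{crude} covers non-integer times.
\end{proof}

The converse statements use test functions that measure the distance to the leaf. They are constructed in Appendix \ref{app:leaves}.

\begin{lemma}\label{lem:test}
Assume {\rm(I)}, and fix $s,t,\eta>0$ and $x$. There are a Borel function $\chi:\R^N\to[0,1]$ with $\E\chi(X_t)\ge1-\eta$, and a Borel family of orthogonal projections $\Pi(y)$ with $\ker\Pi(X_t)\subset H_t$ almost surely, such that the following holds.

For each $\psi\in C_c^\infty(\R^N)$ there are $f_\eps\in C_c^\infty$ with
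\[
\|f_\eps\|_\infty\le\eps^s\|\psi\|_\infty,\qquad\limsup_{\eps\to0}\|f_\eps\|_{C_b^s}\le C(N,s)[\psi]_s .
\]
Almost surely, $\eps^{-s}f_\eps(X_t+\eps z)\to\chi(X_t)\psi(\Pi(X_t)z)$ locally uniformly in $z$.
\end{lemma}

We apply it to $\psi_\kappa(z)=(|z|^2+\kappa^2)^{s/2}\vartheta(\kappa z)$, where $0<\kappa\le1$ and $\vartheta$ is a cutoff equal to one near $0$. For all $l$, $|\nabla^l\psi_\kappa(z)|\le C_l(|z|+\kappa)^{s-l}$. So $[\psi_\kappa]_s$ is bounded uniformly in $\kappa$. Also $\psi_\kappa(z)\to|z|^s$ as $\kappa\to0$.

\begin{proof}[Proof of Theorem \ref{thm:SES}(b)]
The hypothesis gives $\cP_tf(x)-\cP_tf(y)\to0$ for all $x,y$. Hence $\cP_tf(x)\to\pi(f)$ for an invariant $\pi$, and (C) holds with any $z$ in the support of $\pi$.

Let $k=\lceil s\rceil$, $a_l=(-1)^{k-l}\binom kl$ and $|v|=1$. For $\eps<1/k$,
\[
\eps^{-s}\Big|\sum_{l=0}^ka_l\,\cP_tf_\eps(x+l\eps v)\Big|\le C[\cP_tf_\eps]_{s,x}\le Cu(x)e^{-\lambda t}\|f_\eps\|_{C^s_b}.
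\]
Almost surely $X_t^{x+l\eps v}=X_t^x+l\eps J_tv+o(\eps)$. Let $\eps\to0$ and then $\kappa\to0$. Dominated convergence gives
\[
\Big|\sum_la_ll^s\Big|\ \E\big[\chi(X_t)|\Pi(X_t)J_tv|^s\big]\le Cu(x)e^{-\lambda t}.
\]
The first factor is nonzero, because the $k$-th derivative of $r^s$ is positive. Moreover $|\Pi(X_t)z|\ge|\Pi_tz|$ for all $z$. Let $\eta\to0$ and sum over an orthonormal basis of vectors $v$. We obtain $\E\rho_t(x)^s\le Cu(x)e^{-\lambda t}$, and so $\Lambda(s)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euler}(b)]
Suppose that \eqref{eulerbound} holds for some $s>s_*$, with $m=0$ and a locally bounded prefactor $u(x)$. Fix an integer $t\ge1$, and let $\delta=1/n\to0$. By \cite[Theorem 3.2]{JP}, $(Y_t-X_t)/\sqrt\delta$ converges stably in law to
\[
U=\frac1{\sqrt2}\sum_{i,j}J_t\int_0^tJ_r^{-1}(\nabla\sigma_i)\sigma_j(X_r)\,dW_r^{ij},
\]
where $W$ is a standard Brownian motion independent of $B$. Take $f=f_\eps$ with $\eps=\sqrt\delta$. Lemma \ref{lem:test}, tightness and stable convergence give
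\[
\eps^{-s}\big(\E f_\eps(Y_t)-\E f_\eps(X_t)\big)\to\E\big[\chi(X_t)\big(\psi_\kappa(\Pi(X_t)U)-\psi_\kappa(0)\big)\big].
\]
Letting $\kappa\to0$ and $\eta\to0$, we get $\E|\Pi_tU|^s\le Cu(x)$, with $C$ independent of $t$.

Given $B$, the vector $\Pi_tU$ is centred Gaussian, with mean square
\[
\Sigma=\frac12\sum_{i,j}\int_0^t|\Pi_tJ_{r,t}(\nabla\sigma_i)\sigma_j(X_r)|^2dr .
\]
Let $|x|\le R$. Let $\zeta$ be the minimum of $1$ and the first time at which $|X_r-x|=1$ or $\|J_r\|=2$. By \eqref{curved} and compactness, the fields $(\nabla\sigma_i)\sigma_j$ and finitely many $Z\in\cB$ span $\R^N$ uniformly on the ball of radius $R+1$. By \eqref{bismut}, $\Pi_tJ_{r,t}Z(X_r)=0$ for these $Z$. For $r\le\zeta$ the integrand in $\Sigma$, summed over $i,j$, is therefore at least $c\|\Pi_tJ_{r,t}\|^2\ge c\rho_t^2/4$. Since Gaussian moments are comparable,
\[
\E[\zeta^{s/2}\rho_t^s]\le C_R\,\E\Sigma^{s/2}\le C_R\,\E|\Pi_tU|^s\le C_R .
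\]
The moments of $1/\zeta$ are bounded uniformly over $|x|\le R$. By H\"older's inequality, $\Lambda(s')\le0$ for all $s'<s$. This is false for $s'\in(s_*,s)$.
\end{proof}

\section{Examples and Counterexamples}\label{sec:ex}

\begin{example}
If the parabolic H\"ormander condition holds everywhere, then $\rho_t=0$ by \eqref{bismut}, and $s_*=\infty$. At the other extreme, $\rho_t\le\|J_t\|$, so mean square contraction of the flow gives $s_*>2$.

Between these cases, let the noise be additive. Suppose that, for a continuous function $\lambda$,
\[
\xi\cdot\nabla V_0(x)\xi\le-\lambda(x)|\xi|^2\qquad\text{for all }\xi\perp\cD(x).
\]
Take $\xi\perp H_t$ and put $\xi_r=J_{r,t}^T\xi$. By \eqref{bismut}, $\xi_r\perp\cD(X_r)$. Since $\dot\xi_r=-\nabla V_0(X_r)^T\xi_r$, we have $\frac d{dr}|\xi_r|^2\ge2\lambda(X_r)|\xi_r|^2$. Hence
\[
\rho_t=\|J_t^T\Pi_t\|\le\exp\Big(-\int_0^t\lambda(X_r)\,dr\Big).
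\]
The occupation measure estimates of \cite[Section 5]{CDO} can now be used to bound $\Lambda$. Coercivity is needed only at the points, and in the directions, where H\"ormander's condition fails.
\end{example}

The next example shows that Theorem \ref{thm:euler}(a) is sharp for a fixed smooth observable, and at equilibrium.

\begin{example}\label{ex:euler}
Fix $\nu>0$ and consider the It\^o system
\[
d\theta=-\theta\,dt+dB^1,\qquad dz=\beta(z)\,dt+\tanh z\,dB^2,\qquad\beta(z)=-z+\tfrac{3-\nu}2\tanh z .
\]
Put $g(\theta)=\sqrt{1+\theta^2}$ and $X=(\theta,z+g(\theta))$. The equation for $X$ is analytic, and its drift is $-x+O(1)$. It satisfies Hypothesis \ref{hyp}. It satisfies \eqref{curved} because $g''>0$. Condition (C) holds because every point can be steered arbitrarily close to $\theta=z=0$ at time one.

A change of variables with bounded Jacobian and bounded inverse Jacobian does not change $\Lambda$. In the variables $(\theta,z)$, we have $\rho_t=0$ if $z_0\ne0$, and $\rho_t=\exp(B_t^2-\nu t/2)$ if $z_0=0$. Thus
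\[
\Lambda(s)=s(s-\nu)/2,\qquad s_*=\nu .
\]
The equation mixes exponentially, and $\pi$ is carried by the curve $\{z=0\}$. For $2<\nu\le4$ the Euler scheme has order one, although \eqref{SES} fails for every locally bounded $u$.

Now let $\nu<2$, and let $\varphi=\tanh^2z\in C_b^\infty$, so that $\pi(\varphi)=0$. We claim that, for small $\delta$, \emph{every invariant probability measure $\pi_\delta$ of the Euler scheme for $X$ satisfies}
\begin{equation}\label{bias}
c\,\delta^{\nu/2}\le\pi_\delta(\varphi)\le C_s\,\delta^{s/2}\qquad(0<s<\nu).
\end{equation}
By Corollary \ref{cor:inv}, the Ninomiya--Victoir scheme has bias $O(\delta^2)$ for the same equation.

The upper bound is Corollary \ref{cor:inv}. For the lower bound, write one Euler step in the variables $(\theta,z)$. With independent $\xi_1,\xi_2\sim N(0,\delta)$, the increments are $\Delta\theta=-\theta\delta+\xi_1$ and
\begin{gather*}
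\Delta z=\beta(z)\delta+\xi_2\tanh z+e,\\
e=g(\theta)+g'(\theta)\Delta\theta+\tfrac\delta2g''(\theta)-g(\theta+\Delta\theta).
\end{gather*}
In what follows, $O(\cdot)$ may hide a fixed power of $\jb\theta$. Taylor's formula gives
\[
\E e=O(\delta^2),\qquad\E e^2=\tfrac12(g'')^2\delta^2+O(\delta^{5/2}),\qquad\E|e|^3=O(\delta^3).
\]

Choose $K\ge1$ with $(2-\nu)K\ge1$. Put $w=(z^2+K\delta)^{1/2}$ and $F(z)=w^\nu$. The second order Taylor remainder of $F$ is at most $Cw^{\nu-3}|\Delta z|^3$; to see this, treat $|\Delta z|\le w/2$ and $|\Delta z|>w/2$ separately. Since $\delta\le w^2$,
\[
\delta^{-1}\E\Delta F=\beta F'+\tfrac12\big(\tanh^2z+\tfrac\delta2(g'')^2\big)F''+O(\sqrt\delta\,w^\nu).
\]
As $|z-\tanh z|\le|z|\varphi$, replacing $\beta$ by $\frac{1-\nu}2z$ and $\tanh^2z$ by $z^2$ costs at most $Cw^\nu\varphi\le Cz^2$. Direct computation, with $0<g''\le1$, gives
\begin{align*}
\tfrac{1-\nu}2zF'+\tfrac12z^2F''&=\tfrac\nu2(2-\nu)K\delta z^2w^{\nu-4},\\
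\tfrac\delta4(g'')^2F''&\ge\tfrac\nu4\delta w^{\nu-4}\big(K\delta(g'')^2-z^2\big).
\end{align*}
The sum of the right sides is at least $\frac\nu4\delta(g'')^2w^{\nu-2}$. Integrating against $\pi_\delta$, we obtain
\begin{equation}\label{balance}
\tfrac\nu4\,\delta\,\pi_\delta\big((g'')^2w^{\nu-2}\big)\le C\pi_\delta(z^2)+C\sqrt\delta\,\pi_\delta(\jb\theta^qw^\nu).
\end{equation}

Apply Corollary \ref{cor:inv} to $\jb\theta^q|z|^\nu$, with $\max(0,\nu-1)<s<\nu$. It shows that the last term of \eqref{balance} is $o(\delta^{\nu/2})$. Apply it also to $|z|^s$, with $0<s<\min(1,\nu)$, and use Lemma \ref{lem:mom} and Markov's inequality. For a large fixed $L$, the set $\{|z|\le L\sqrt\delta,\ |\theta|\le L\}$ then has $\pi_\delta$-measure at least $1/2$. So the left side of \eqref{balance} is at least $c\delta^{\nu/2}$, and $\pi_\delta(z^2)\ge c\delta^{\nu/2}$.

Finally, stationarity of $z^2$ gives $\pi_\delta(2z\beta+\varphi)=O(\delta)$. Since $2z\beta+\varphi\le-z^2+4\varphi$, the lower bound in \eqref{bias} follows.
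\end{example}

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
\emph{Step 1: the equation.} Write $x=(v,y)\in\mathbb C\times\R$. Choose a real $g\in C_c^\infty(\mathbb C)$ with $g(v)=|v|^2$ for $|v|\le3$. Choose $\chi\in C_b^\infty(\R)$, vanishing only at $0$, with $\chi(z)=z$ for $|z|\le2$. Put $z=y-g(v)$. For $\kappa,\mu,\varsigma>0$, let $X=(v,y)$ be defined by
\[
dv=(i-\kappa)v\,dt,\qquad dz=-\mu z\,dt+\sqrt2\,\varsigma\chi(z)\circ dB^1 .
\]
Hypothesis \ref{hyp} holds. So does (C), since the zero control drives every point to the origin. Computing in the variables $(v,z)$, as in Example \ref{ex:euler}, we find
\[
\Lambda(s)=\max(-\kappa s,\ \varsigma^2s^2-\mu s),\qquad s_*=\mu/\varsigma^2 .
\]
By Theorem \ref{thm:SES}(a), (M) holds.

Start at $v=1$, $z=0$. The solution stays in $K=\{|v|\le1,\ z=0\}$. Let $O=\{|v|<2,\ |z|<1\}$. Take a nonnegative $\varphi\in C_c^\infty$ that vanishes on $K$ and equals one near $\partial O$. Then $\E\varphi(X_t)=0$ for all $t$.

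\emph{Step 2: the scheme leaves the surface $z=0$.} Near $\overline O$ the fields agree with the polynomial fields
\[
V_0=\big((i-\kappa)v,\ -\mu y+(\mu-2\kappa)|v|^2\big),\qquad V_1=\big(0,\ \varsigma(y-|v|^2)\big).
\]
We first run the scheme for these fields, with $z=y-|v|^2$. By induction over the stages, one step has the form $v\mapsto Rv$, $y\mapsto Ay+E|v|^2$. Thus
\[
z\mapsto Az+e|v|^2,\qquad e=A+E-|R|^2 .
\]
Here $R,A,E,e$ are polynomials in $h=\sqrt\delta$ and $\kappa,\mu,\varsigma$, whose random coefficients have all moments. Their degree in $h$ is at most a number $k$ that depends only on the scheme.

At $\kappa=\mu=\varsigma=0$ we have $e=1-|R(h)|^2$. By consistency, $R$ is then nonconstant with positive probability. A nonconstant polynomial is unbounded, so on this event $e$ is a nonzero polynomial. By Fubini's theorem, for almost every $(\kappa,\mu,\varsigma)$, $e$ is a nonzero polynomial in $h$ with positive probability. Fix such parameters with $(k+1)s_*<\gamma$. For small $h$,
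\begin{equation}\label{defect}
\PP(|e|\ge h^{k+1},\ |R|^2\le2)\ge c .
\end{equation}

\emph{Step 3: amplification.} Index the independent copies of $(R,A,e)$ by the step number. Consistency gives
\[
\E A=1+(\varsigma^2-\mu)\delta+o(\delta),\qquad\operatorname{Var}A=2\varsigma^2\delta+o(\delta).
\]
Also $A-1=O(h)$ in every $L^j$. By the central limit theorem, $\log|A_1\cdots A_{\lfloor T/\delta\rfloor}|$ converges in law to $-\mu T+\sqrt2\varsigma B^1_T$.

This limit exceeds $\mu T$ with probability $\exp(-(1+o(1))s_*\mu T)$ as $T\to\infty$. Fix $T$ so that the probability is greater than $e^{-2s_*\mu T}$. Use $\lceil\log(3h^{-k-1})/(\mu T)\rceil$ independent blocks. For small $\delta$ we obtain $n\le C\delta^{-1}\log(1/\delta)$ with
\begin{equation}\label{amplify}
\PP(|A_2\cdots A_{n+1}|\ge3h^{-k-1})\ge c\,\delta^{(k+1)s_*}.
\end{equation}

The recursion for $z$ gives
\[
z_{n+1}=A_{n+1}\cdots A_2\,e_1+|R_1|^2\tilde z_n,
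\]
where $\tilde z_n$ has the same law as $z_n$. On the intersection of the independent events in \eqref{defect} (for the first step) and \eqref{amplify}, either $|z_{n+1}|\ge1$ or $|\tilde z_n|\ge1$. So the chain leaves $O$ by step $n+1$ with probability at least $c\delta^{(k+1)s_*}$.

\emph{Step 4: conclusion.} Outside an event of probability $O(\delta^j)$ for every $j$, all the random coefficients of the scheme in the first $\delta^{-2}$ steps are at most $h^{-1/2}$ in modulus. Every stage then lies within $O(h^{1/2})$ of the current point, as long as that point is near $\overline O$. So the exit point is close to $\partial O$, and the chains for the polynomial and the true fields coincide while they remain near $\overline O$.

On bounded sets, the increments of the polynomial chain have conditional mean and variance $O(\delta)$. By Doob's inequality, there is $t_0>0$ such that after its exit the chain stays close to $\partial O$, within $\{\varphi=1\}$, for $t_0/\delta$ steps with conditional probability at least $1/2$. For the true scheme this gives
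\[
\sum_{j\le n+1+t_0/\delta}\E\varphi(Y_{j\delta})\ge c\,\delta^{(k+1)s_*-1}.
\]
The sum has at most $C\delta^{-1}\log(1/\delta)$ terms. One of them is therefore at least $c\delta^{(k+1)s_*}/\log(1/\delta)$, which exceeds $\delta^\gamma$ for small $\delta$.
\end{proof}

\appendix
\section{Leaves and test functions}\label{app:leaves}

The following fact is essentially known; compare \cite{CCDO,Bou}.

\begin{lemma}\label{lem:leaf}
Assume {\rm(I)}. For all $t,x$ there is a second countable, injectively immersed submanifold $S\subset\R^N$ such that $T_yS\subset\cD(y)$ for $y\in S$, and $X_t^x\in S$ almost surely.
\end{lemma}

\begin{proof}
On $\R\times\R^N$ consider the fields $\hat V_0=\partial_r+V_0,V_1,\dots,V_d$. By Sussmann's theorem \cite{Sus}, their orbits are connected immersed submanifolds. The tangent spaces of the orbits form the smallest distribution that contains the fields and is invariant under their flows.

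The distribution $\R\hat V_0\oplus\cD$ is invariant. This follows from (I) and the formula
\[
(e^{rV_i})^*\hat V_0=\hat V_0+\int_0^r(e^{uV_i})^*[V_i,V_0]\,du .
\]
So it contains the tangent spaces of the orbits. The orbit of $(0,x)$ is transverse to $\{r=t\}$; let $S$ be its slice there.

Almost surely, $(r,X_r)$ solves the rough differential equation driven by the Stratonovich lift of $B$ \cite{FV}. Fix such a path and any time $r_0$. The fields are tangent to the orbit through $(r_0,X_{r_0})$. So the equation can be solved in a chart of this orbit, for a short time forward and backward from $r_0$. By uniqueness, that solution is $(r,X_r)$. The orbit containing $(r,X_r)$ is therefore locally constant in $r$, and hence constant.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:test}]
For $y\in S$, let $\Pi(y)$ project onto $(T_yS)^\perp$; put $\Pi=0$ off $S$. Lemma \ref{lem:leaf} and \eqref{bismut} give $\ker\Pi(X_t)\subset H_t$.

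Cover $S$ by countably many embedded submanifolds $\Sigma_l$ that are open in $S$. By inner regularity, there are finitely many disjoint compact sets $K_l\subset\Sigma_l$ with $\PP(X_t\in\bigcup K_l)\ge1-\eta$. Choose disjoint open sets $O_l\supset K_l$ on which the tubular projection $p_l$ onto $\Sigma_l$ is defined and $n_l=\id-p_l$ satisfies $\|\nabla n_l\|\le2$. Take $\chi_l\in C_c^\infty(O_l;[0,1])$ equal to one on $K_l$, and set
\[
f_\eps=\eps^s\sum_l\chi_l\,\psi(n_l/\eps),\qquad\chi=\sum_l\chi_l\mathbf 1_{\Sigma_l}.
\]

If $y\in O_l\cap\Sigma_l$, then $n_l(y)=0$ and $\nabla n_l(y)=\Pi(y)$. If $y\in O_l\setminus\Sigma_l$, then $n_l(y)\ne0$, so $f_\eps$ vanishes near $y$ for small $\eps$. This gives the stated convergence.

For the norm, write $s=k+\alpha$ with $k$ an integer and $0\le\alpha<1$. Derivatives of $f_\eps$ of order less than $s$ tend to zero uniformly. On $O_l$,
\[
\nabla^kf_\eps=\eps^\alpha\chi_l\,(\nabla^k\psi)(n_l/\eps)(\nabla n_l)^{\otimes k}+r_\eps,
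\]
where $r_\eps=O(\eps^{1+\alpha})$ and $\nabla r_\eps=O(\eps^\alpha)$. This settles the case $\alpha=0$. If $\alpha>0$, the H\"older quotients of $\nabla^kf_\eps$ at distances above $\sqrt\eps$ are $O(\eps^{\alpha/2})$. At smaller distances they are at most $C(N,s)[\psi]_s+O(\eps^\alpha)$.
\end{proof}

\section{Auxiliary proofs}\label{app:aux}

\begin{proof}[Proof of Lemma \ref{lem:finite}]
We use the linearised error equation, as in the duality method of \cite{CKL}. Let $s=2$ first. By approximation we may take $f$ smooth with polynomially bounded derivatives, and $\|f\|_{2,m}=1$. Write $O(\eps)$ for a quantity bounded by $C_j\jb x^q\eps$ in every $L^j$, uniformly in $t\le T$.

Put $u(t,\cdot)=\cP_{T-t}f$ and $e_t=Y_t-X_t$. The strong error estimate \cite{KP} gives $e_t=O(\sqrt\delta)$, so
\[
\E f(Y_T)-\E f(X_T)=\E[\nabla u(T,X_T)\cdot e_T]+O(\delta).
\]
With $\sigma_0=b$ and $B^0_t=t$, we have $de_t=\sum_{i\ge0}(\nabla\sigma_i(X_t)e_t+r^i_t)\,dB^i_t$, where
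\begin{align*}
r_t^i&=\sigma_i(Y_\ut)-\sigma_i(X_t)-\nabla\sigma_i(X_t)e_t\\
&=-\sum_{j\ge1}(\nabla\sigma_i)\sigma_j(X_\ut)(B^j_t-B^j_\ut)+O(\delta).
\end{align*}
Apply It\^o's formula to $\nabla u(t,X_t)\cdot e_t$. By the differentiated Kolmogorov equation, the drift terms containing $e_t$ cancel. Thus
\[
\E[\nabla u(T,X_T)\cdot e_T]=\sum_{i\ge0}\int_0^T\E[G_t^i\cdot r_t^i]\,dt,
\]
where $G^0_t=\nabla u(t,X_t)$ and $G^i_t=\nabla^2u(t,X_t)\sigma_i(X_t)$ for $i\ge1$. By \eqref{crude}, $G_t=O(1)$. The leading part of $r_t^i$ has conditional mean zero at time $\ut$. It therefore suffices to show
\begin{equation}\label{last}
\int_0^T\|G_t-G_\ut\|_{L^{3/2}}\,dt\le C\jb x^q\sqrt\delta .
\end{equation}

Let $M_t$ be the vector of first and second $x$-derivatives of $u(t,X_t^x)$. It is a martingale, and $M_t=O(1)$. By the chain rule, $G_t=A_tM_t$, where the matrix $A_t$ is polynomial in $J_t^{-1}$, $\nabla^2X_t$ and $\sigma_i(X_t)$, $i\ge1$. Hence $A_t=O(1)$ and $A_t-A_\ut=O(\sqrt\delta)$. Orthogonality of martingale increments gives
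\[
\int_0^T\E|M_t-M_\ut|^2dt\le\delta\,\E|M_T|^2 .
\]
H\"older's inequality now proves \eqref{last}.

For $s<2$, let $f_\eps$ be the convolution of $f$ with an even mollifier at scale $\eps=\sqrt\delta$. Then $\|f-f_\eps\|_{0,m}\le C\eps^s\|f\|_{s,m}$ and $\|f_\eps\|_{2,m}\le C\eps^{s-2}\|f\|_{s,m}$. Apply the case $s=2$ to $f_\eps$.
\end{proof}

\end{document}
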